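\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gB}{\mathsf{B}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\lp}{\ell_{\mathrm P}}
\newcommand{\SdS}{S_{\mathrm{dS}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Quantum Mechanics of a Point Particle in\\[3pt] 2+1 Dimensional de Sitter Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the Matschull--Welling quantization of a gravitating particle to a positive cosmological constant and solve the resulting theory exactly. The Chern--Simons action reduces to a six dimensional phase space, which covers all of de Sitter space and has explicit canonical coordinates. The quantum spacetime is a sequence of Podle\'s spheres, one Planck time apart. An operator version of the geodesic equation fixes the ordering of the mass shell constraint. The resulting discrete Klein--Gordon equation is reflectionless, and we give its spectrum and its modes in closed form. The Gibbons--Hawking factor for particle creation is replaced by a ratio of theta functions. It is uncorrected to all orders in Newton's constant, and the first correction is of order $e^{-\SdS/2}$, where $\SdS$ is the de Sitter entropy.
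\end{abstract}

\section*{Outline}

A point particle in three dimensional gravity is a conical singularity, and its energy is an angle. 't~Hooft noticed that time should therefore be discrete \cite{Hooft}. Matschull and Welling derived this from the Einstein--Hilbert action with vanishing cosmological constant \cite{MW}. They found the phase space $T^*\SL(2,\mathbb R)$, non-commuting position operators with a partly discrete spectrum, and the wave equation
\[
 \cosh\chi\,\big(\Psi(t+1)+\Psi(t-1)\big)=2\cos m\,\Psi(t).
\]
Here $t$ counts Planck times, $\sinh\chi$ is the spatial momentum and $2m$ is the deficit angle. The flat theory was later extended to two particles \cite{LM}, and its symmetry was identified as a quantum double \cite{BMS}.

With a cosmological constant, the picture is less complete. The Chern--Simons theory for de Sitter gravity has been quantized algebraically \cite{BNR}, and Euclidean quantum spacetimes have been constructed \cite{MS}. Poisson brackets for Lorentzian coordinates were obtained from Drinfeld doubles in \cite{BHM}. The closest gravitational work is that of Verlinde \cite{Verlinde}. He quantized the two dimensional phase space of the non-rotating Schwarzschild--de Sitter solution, and found a discrete time shift and a three term recursion for the holonomy. A density of states for the static patch was proposed in \cite{BTV}. These two works do not treat the motion of the particle through space. On the algebraic side, the coordinate spectra of $q$-Minkowski space are known \cite{CW}, and wave equations on it have been solved in horospheric coordinates \cite{OR}. To our knowledge, the quantum motion of a gravitating particle on global de Sitter space, and the particle creation that goes with it, have not been worked out.

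This is what we do here. We first reduce the action to a finite dimensional phase space and find canonical coordinates on it. One of the three action variables is the global time, which is why time becomes discrete. Quantizing the position coordinates, we obtain a spacetime in which space is fully discrete as well.

The dynamics has an ordering problem that is absent in flat space, because the momentum is redshifted. We show that exactly one operator of the classical form satisfies a geodesic equation. It gives the wave equation
\[
 a_j(t)\Psi(t+1)+a_j(t-1)\Psi(t-1)=2\cos m\,\Psi(t),\qquad
 a_j(t)^2=1+\frac{\sinh\lambda j\,\sinh\lambda(j+1)}{\cosh\lambda t\,\cosh\lambda(t+1)},
\]
where $j$ is the angular momentum and $\lambda$ is the Planck length divided by the de Sitter radius. The equation of \cite{MW} is one limit of it, and the ordinary Klein--Gordon equation on de Sitter space is another. We solve it for all $j$ and $\lambda$.

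The solution lets us ask what becomes of the Gibbons--Hawking effect \cite{GH} when the modes are followed back beyond the Planck scale. For a state that is empty at short distances, we prove that the Bogoliubov coefficients at late times obey
\[
 \lim_{j\to\infty}\Big|\frac{\beta_j}{\alpha_j}\Big|
 =\frac{\big|\sum_{k\ \rm odd}W_k\big|}{\big|\sum_{k\ \rm even}W_k\big|},\qquad
 W_k=\exp\Big(i\pi\nu k-\pi\mu k-\tfrac14k(k-1)\SdS\Big).
\]
Here $\mu=m/\lambda$ is the mass in Hubble units and $\nu$ is the offset of the time lattice. The terms $k=0,1$ give the thermal result $e^{-\pi\mu}$. All others are non-perturbative in Newton's constant.

Several tools are borrowed. The boundary conditions and the polygon formula for the symplectic form are those of \v Severa \cite{Severa}, which build on \cite{FR,AMM}. The quantum spheres are due to Podle\'s \cite{Podles}. The difference operator is, after a change of variables, the rank one Macdonald operator, known as a radial Casimir of $U_q(\mathfrak{sl}_2)$ \cite{EK}. Reflectionless operators of this kind and their factorization are known from soliton theory \cite{SZ,Ruijsenaars}. What is new is the derivation of this system from the gravitating particle, the uniqueness of its constraint, and the exact creation rate. The model contains one spinless particle, so creation means mode mixing in its wave equation. Interactions among the created particles are not included.

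\section{De Sitter gravity and the particle}

We use the units of \cite{MW}, with $4\pi G=1$. The Planck length $\lp=4\pi G\hbar$ then equals $\hbar$. The cosmological constant is $1/L^2$, and we set
\begin{equation}
 \lambda=\lp/L,\qquad q=e^{-\lambda},\qquad \SdS=\frac{2\pi L}{4G\hbar}=\frac{2\pi^2}{\lambda}.
\end{equation}

\subsubsection*{The connection}

De Sitter space is the set of Hermitian matrices
\begin{equation}
 X=\begin{pmatrix}X^0+X^3&X^1-iX^2\\X^1+iX^2&X^0-X^3\end{pmatrix},\qquad \det X=-1,
\end{equation}
with the metric $-L^2\det dX$. We write $z=X^0+X^3$, $v=X^1+iX^2$ and $X^0=\sinh\tau$, so that $L\tau$ is the global time. The group $\SL(2,\mathbb C)$ acts by $X\mapsto gXg^\dagger$. The stabilizer of $\sigma_3$ is the Lorentz group $\gH=\mathsf{SU}(1,1)$, with generators $\gamma_0=i\sigma_3$, $\gamma_1=\sigma_1$, $\gamma_2=-\sigma_2$.

The dreibein $e$ and the spin connection $\omega$ take values in $\mathfrak{su}(1,1)$, and combine into $A=\omega-ie/2L$. With the pairing $\la Y,Z\ra=\operatorname{Im}\Tr(YZ)$, the Chern--Simons action \cite{Witten} is, up to a total derivative,
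\begin{equation}
 -\frac L2\int\operatorname{Im}\Tr\big(A\,dA+\tfrac23A^3\big)
 =\int\frac12\Tr\big(e\,(d\omega+\omega^2)\big)-\frac1{24L^2}\Tr(e^3).
\end{equation}
On a spatial slice, it gives the constraint that $A$ is flat, and the symplectic form
\begin{equation}\label{AB}
 \Omega=\frac L2\int d^2x\,\varepsilon^{ij}\la\delta A_i\wedge\delta A_j\ra .
\end{equation}
As usual in this formulation, we do not require the dreibein to be invertible.

\subsubsection*{Boundary conditions}

Space is an annulus, $0\le r\le1$, $-\pi\le\varphi\le\pi$, with $\varepsilon^{r\varphi}=1$. The inner circle is the particle. Following \cite{MW}, we require $e_\varphi=0$ there, which means $A_\varphi\in\mathfrak{su}(1,1)$. The clockwise holonomy $u$ of this circle then lies in $\gH$, and the mass shell constraint is
\begin{equation}\label{shell}
 C=\Tr u=2\cos m,\qquad 0<m<\pi .
\end{equation}

The outer circle supplies the reference frame. De Sitter space has no spatial infinity, so we need a replacement for the fall off condition of \cite{MW}. Let $\gK=\mathsf{SU}(2)$, and let $\gB$ be the group of lower triangular matrices with positive diagonal. We require $A_\varphi$ to lie in the Lie algebra of $\gK$ for $-\pi<\varphi<0$, and in that of $\gB$ for $0<\varphi<\pi$. Geometrically, $\gK$ selects the slicing by $\tau$, and $\gB$ selects the horizon $z=0$. Every element of $\SL(2,\mathbb C)$ is uniquely a product $bk$, with $b\in\gB$ and $k\in\gK$. The condition therefore puts no restriction on the total holonomy.

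The pairing vanishes on each of the Lie algebras of $\gH$, $\gK$ and $\gB$. Hence the flatness constraint generates, without boundary terms, the gauge transformations that take values in these groups on the respective parts of the boundary. We divide by all of them, including the large ones. At the two junctions they are trivial, because $\gK\cap\gB=\{1\}$.

\section{Phase space reduction}

Cut the annulus at $\varphi=\pm\pi$ and write $A=f^{-1}df$, with $f=1$ at the corner $(1,-\pi)$. The transport from $x$ to $y$ is $f(x)^{-1}f(y)$. Going around the cut annulus from this corner, we meet the two outer arcs, the cut, the particle, and the cut again. Call the five transports $k^{-1}$, $b^{-1}$, $g$, $u$, $g^{-1}$. Their product is $1$, so
\begin{equation}\label{hol}
 h=gug^{-1}=bk .
\end{equation}
Thus $g$ and $u$ determine $b$ and $k$. If two flat connections have the same transports, then $f_1^{-1}f_2$ is an allowed gauge transformation between them. Every pair $(g,u)$ occurs, since the three subgroups are connected and $\SL(2,\mathbb C)$ is simply connected. The remaining gauge freedom is $(g,u)\sim(gs,s^{-1}us)$, with $s\in\gH$. The reduced phase space is therefore
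\begin{equation}
 \mathcal P=\{(X,h):\ hXh^\dagger=X\},\qquad X=g\sigma_3g^\dagger .
\end{equation}
Its points are a position anywhere in de Sitter space, together with a Lorentz transformation about that position.

For group valued functions on phase space, define the two-forms
\begin{equation}\label{words}
 (x|y)=\tfrac12\la x^{-1}\delta x\wedge\delta y\,y^{-1}\ra,\qquad
 [x_1,\dots,x_n]=\sum_{i=2}^n(x_1\cdots x_{i-1}|x_i).
\end{equation}
In Appendix A we apply Stokes' theorem to \eqref{AB} and obtain
\begin{equation}\label{Omega}
 \Omega=L\,\big([g,u,g^{-1}]-[b,k]\big).
\end{equation}
We also check there that the same construction for the Poincar\'e group, with the Lorentz group in place of $\gK$ and the translations in place of $\gB$, gives the symplectic form of \cite{MW}.

\subsubsection*{Canonical coordinates}

Let $U(\alpha)=e^{i\alpha\sigma_3/2}$ and $T=e^{\tau\sigma_3/2}$. Diagonalizing $X$ and using the gauge freedom, we can arrange that
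\begin{equation}
 g=\kappa T,\qquad u=U(\rho)\,e^{\chi\sigma_1}U(\rho),\qquad \kappa\in\gK,\quad\chi\ge0 .
\end{equation}
The energy $\rho$ and the rapidity $\chi$ are the Euler angles used in \cite{MW}. The matrix $h_1=Te^{\chi\sigma_1}T^{-1}$ is real. We make three decompositions,
\begin{equation}\label{dec}
 h_1=O_1e^{J\sigma_3}O_2,\qquad
 \kappa'=\kappa\,U(\rho)\,O_1=U(-\phi)\,O\,U(-\psi),\qquad
 O\,e^{J\sigma_3}=b_1O'.
\end{equation}
Here $J\ge0$, the $O$'s are real rotations, $O=e^{i\theta\sigma_2/2}$, and $b_1\in\gB$ is real with diagonal $(e^N,e^{-N})$. Computing $\Tr h_1h_1^T$ and $(b_1b_1^T)_{11}$ gives
\begin{equation}\label{JN}
 \sinh J=\sinh\chi\,\cosh\tau,\qquad e^{2N}=\cosh2J+\cos\theta\,\sinh2J .
\end{equation}
The first relation is the redshift of the spatial momentum $\sinh\chi$. The angles $\rho,\psi,\phi$ have period $2\pi$. Together with $\tau,J,N$, they are coordinates on the dense open set $|N|<J$. Inserting them into \eqref{Omega}, which is done in Appendix A, we find
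\begin{equation}\label{Darboux}
 \Omega=L\,(\delta\tau\wedge\delta\rho+\delta J\wedge\delta\psi+\delta N\wedge\delta\phi).
\end{equation}
So $LJ$ is the total angular momentum and $LN$ is one of its components.

The form is non-degenerate on all of $\mathcal P$. Indeed, \eqref{JN} shows that $\Omega^3$ is a constant multiple of
$e^{-2N}\cosh^2\!\tau\,\sinh2\chi\;d\tau\,d\rho\,d\chi\,d\kappa$.
This is $e^{-2N}$ times the product of the de Sitter volume and the Haar measure of $\gH$. The factor $e^N=b_{11}$ is smooth and positive everywhere.

In these coordinates, the constraint function is
\begin{equation}\label{Ccl}
 C=2\sqrt{1+\frac{\sinh^2J}{\cosh^2\tau}}\ \cos\rho .
\end{equation}
The position $X=\sinh\tau+\cosh\tau\;\kappa'O_1^{-1}\sigma_3O_1\kappa'^{-1}$ does not depend on $\rho$. The angle between $O_1^{-1}\sigma_3O_1$ and $\sigma_3$ has the cosine $\tanh J\tanh\tau$, as one sees from $\Tr(\sigma_3h_1h_1^T)$. Hence the vector $(X^1,X^2,X^3)$ consists of a part independent of $\psi$ and an orthogonal part rotating with $\psi$, with the amplitudes
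\begin{equation}\label{ampl}
 \sinh\tau\,\tanh J\qquad\hbox{and}\qquad
 \frac{\sqrt{\cosh(\tau+J)\cosh(\tau-J)}}{\cosh J}.
\end{equation}

\subsubsection*{Poisson brackets}

Our convention is that the flow $V=\{F,\cdot\}$ obeys $\iota_V\Omega=-\delta F$. As $X$ is independent of $\rho$, the time $X^0$ commutes with all coordinates. Appendix A shows that $L\ln z$ generates rotations of $X$ about the $3$-axis, with $\{z,v\}=2izv/L$. Together with $\det X=-1$, this determines the remaining brackets,
\begin{equation}\label{PB}
 \{X^0,X^i\}=0,\qquad \{X^i,X^j\}=-\frac2L\,z\,\varepsilon^{ijk}X^k .
\end{equation}
They refer to the slicing and the horizon chosen by the boundary, whereas those of \cite{MW} refer to an origin. The two position algebras thus belong to different kinds of frames, and we do not claim that one is a limit of the other.

To find the motion, let $p=u-C/2$ and $\xi=-ip/2L$. The flow $\dot g=g\xi$, $\dot u=0$ leaves $h$, $b$ and $k$ fixed. Written out, with $\vartheta=g^{-1}\delta g$,
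\begin{equation}
 [g,u,g^{-1}]=\tfrac12\la\vartheta\wedge(\delta u\,u^{-1}+u^{-1}\delta u)\ra+\tfrac12\la\vartheta\wedge\Ad_{u^{-1}}\vartheta\ra .
\end{equation}
Since $\xi$ commutes with $u$, contracting $\Omega$ with the flow gives $L\la\xi,u^{-1}\delta u\ra=-\delta C/2$. So this is the flow of $C/2$. It has $\ddot X=4g\xi^2\sigma_3g^\dagger$, and $p^2=C^2/4-1$. Therefore
\begin{equation}\label{geo}
 \{C,\{C,X\}\}=(4-C^2)\,X/L^2 .
\end{equation}
On the mass shell, this is the equation of a timelike geodesic.

\section{Quantum theory}

We replace a bracket $\{F,F'\}$ by $(i/\hbar)[F,F']$. Since $L\tau$ is conjugate to an angle, its eigenvalues are spaced by $\lp$,
\begin{equation}
 \tau=\lambda t,\qquad t\in\nu+\Z .
\end{equation}
The offset $\nu$ is the phase ambiguity of the non-contractible $\rho$ circle. It also appears in \cite{MW}, and we keep it arbitrary. From now on we abbreviate
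\begin{equation}
 c_x=\cosh\lambda x,\qquad s_x=\sinh\lambda x .
\end{equation}

\subsubsection*{The position algebra}

Let $\mathcal A$ be generated by a central Hermitian element $X^0$, a Hermitian $z$, and $v=X^1+iX^2$, with
\begin{equation}\label{alg}
 zv=q^{-2}vz,\qquad v^*v=1+2q^{-1}X^0z-q^{-2}z^2,\qquad vv^*=1+2qX^0z-q^2z^2 .
\end{equation}
We put $X^3=c_1z-X^0$. To first order in $\lambda$, these relations reproduce \eqref{PB} and $\det X=-1$. The algebra is the spacelike unit hyperboloid in $q$-Minkowski space. Setting $X^0=\sinh\tau$ gives a Podle\'s sphere $\mathcal A_\tau$. We need the following standard facts \cite{Podles,NM,KS}.
\begin{itemize}
\item[-] The quantum rotation algebra $U_q(\mathfrak{su}(2))$ acts on $\mathcal A$, compatibly with the product and the star. The element $X^0$ is invariant, and the $X^i$ span a triplet. The power $v^j$ is the highest weight vector of a multiplet $V_j$ of spin $j$, and $\mathcal A_\tau=\bigoplus_{j\ge0}V_j$.
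\item[-] The sphere $\mathcal A_\tau$ has two infinite dimensional irreducible representations $\pi_\pm$. In them, $z$ has the simple eigenvalues
\begin{equation}\label{rings}
 z^\pm_l=\pm e^{\pm\tau}q^{2l+1},\qquad l=0,1,2,\dots
\end{equation}
\item[-] The invariant state on $\mathcal A_\tau$ is faithful. It is $\mathbb E_\tau(F)=\Tr(|z|F)/\Tr|z|$, with the trace taken in $\pi_+\oplus\pi_-$. The rotations act unitarily for the scalar product $\mathbb E_\tau(F^*F')$.
\end{itemize}
We define the Hilbert space to be
\begin{equation}
 \mathcal H=\bigoplus_{t\in\nu+\Z}L^2(\mathcal A_{\lambda t},\mathbb E_{\lambda t}),
\end{equation}
with the coordinates acting by left multiplication.

\subsubsection*{The spectrum of spacetime}

The map $F\mapsto F|z|^{1/2}$ identifies each summand with the Hilbert--Schmidt operators on $\pi_+$ and on $\pi_-$. Hence $X^0$ and $z$ have a complete set of common eigenvectors, with
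\begin{equation}
 X^0=\sinh\lambda t,\qquad z=\pm e^{\lambda(\pm t-2l-1)} .
\end{equation}
Each pair of eigenvalues is a ring in de Sitter space and has infinite multiplicity. The rings accumulate only at the horizon. Unlike in flat space, there is no continuous series. In the region $z>0$, the time of the spatially flat slicing is $L\ln z$, and it also lies in $(\nu+\Z)\lp$. Agreement with the classical picture of a particle is easier to see in the angular momentum basis, to which we now turn.

In Appendix B we show that
\begin{equation}\label{norm}
 \mathbb E_{\lambda t}(v^{*j}v^j)=\hbox{const}_j\,\prod_{k=1}^jc_{t+k}c_{t-k}.
\end{equation}
By Schur's lemma, there is then a basis $Y_{jn}$ of $V_j$, independent of $t$, such that the vectors
\begin{equation}
 |t,j,n\ra=\Big(\prod_{k=1}^jc_{t+k}c_{t-k}\Big)^{-1/2}Y_{jn},\qquad -j\le n\le j,
\end{equation}
are orthonormal.

The $t$ dependence of the coordinates in this basis follows from counting degrees. Using \eqref{alg}, every polynomial of degree at most $d$ is a combination of the monomials $(X^0)^az^bv^c$ and $(X^0)^az^bv^{*c}$ of degree at most $d$. The spaces $(X^0)^aV_j$ with $a+j\le d$ are independent and have the same total dimension, so they span these polynomials. The automorphism $X\mapsto-X$ commutes with the rotations and acts on $V_j$ as $(-1)^j$. Hence $X^iY_{jn}$ contains only terms $(X^0)^aY_{j'n'}$ for which $j+1-a-j'$ is even and non-negative. For $j'=j+1$ we have $a=0$, and for $j'=j$ we have $a=1$. The elements with $j'<j$ follow from Hermiticity. So $X^i$ changes $j$ by at most one, and
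\begin{equation}\label{blocks}
 \la t,j,n'|X^i|t,j,n\ra\propto s_t,\qquad
 \la t,j+1,n'|X^i|t,j,n\ra\propto B_j(t)=\sqrt{c_{t+j+1}c_{t-j-1}},
\end{equation}
with factors independent of $t$. The second block is not zero, because $v\cdot v^j=v^{j+1}$. These are the classical amplitudes \eqref{ampl}, with $J\approx\lambda j$.

\subsubsection*{The mass shell constraint}

The function \eqref{Ccl} is invariant under rotations, and depends on the angles only through $e^{\pm i\rho}$, which shift $t$ by one. Its amplitude tends to $1$ at late times. We therefore look for an operator that acts, for each $j$ and $n$, as
\begin{equation}\label{ansatz}
 (C_j\Psi)(t)=a_j(t)\Psi(t+1)+a_j(t-1)\Psi(t-1),\qquad a_j(t)>0,\quad\lim_{t\to\infty}a_j(t)=1 .
\end{equation}
The ordering ambiguity is the choice of the functions $a_j$. To fix it, we demand that the geodesic equation \eqref{geo} survives quantization. That is, there should be constants $\zeta_1,\zeta_2$ such that all four coordinates obey
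\begin{equation}\label{qgeo}
 C^2X+XC^2-\zeta_1\,CXC+\zeta_2\,X=0
\end{equation}
on finite combinations of basis states. Relations of this type are familiar from the Askey--Wilson algebra \cite{Zhedanov}. We claim that there is exactly one solution, namely
\begin{equation}\label{aj}
 \zeta_1=2c_1,\qquad\zeta_2=4s_1^2,\qquad
 a_j(t)^2=\frac{c_{t+j+1}\,c_{t-j}}{c_t\,c_{t+1}}=1+\frac{s_js_{j+1}}{c_t\,c_{t+1}} .
\end{equation}
With these constants, \eqref{qgeo} reads $[C,[C,X]]\approx\lambda^2(CXC-4X)$ for small $\lambda$, in agreement with \eqref{geo}.

Consider first $X^0=s_t$. The matrix element from $t$ to $t+2$ gives $s_{t+2}+s_t=\zeta_1s_{t+1}$, so $\zeta_1=2c_1$. The diagonal element becomes
\begin{equation}
 2s_1\big(c_{t+1}a_j(t)^2-c_{t-1}a_j(t-1)^2\big)=\zeta_2\,s_t .
\end{equation}
Letting $t\to\infty$ gives $\zeta_2=4s_1^2$. The equation then says that $c_tc_{t+1}(a_j(t)^2-1)$ does not depend on $t$. So the relation for $X^0$ holds if and only if
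\begin{equation}\label{Kj}
 a_j(t)^2=1+\frac{K_j}{c_tc_{t+1}}
\end{equation}
for some constants $K_j$. By \eqref{blocks}, the blocks of $X^i$ that preserve $j$ give the same condition. The blocks that raise $j$ give
\begin{equation}\label{raise}
 C_{j+1}^2B_j+B_jC_j^2-2c_1\,C_{j+1}B_jC_j+4s_1^2B_j=0,
\end{equation}
and those that lower $j$ give its adjoint. In Appendix B we verify that \eqref{raise} holds for $K_j=K_j^*=s_js_{j+1}$. This proves existence.

For uniqueness, put $y_t=a_{j+1}(t)/a_j(t)$. The two matrix elements of \eqref{raise} between $t$ and $t+2$ are
\begin{equation}
 y_{t+1}\big(2c_1B_j(t+1)-y_tB_j(t)\big)=B_j(t+2),\qquad
 y_{t+1}B_j(t+2)=2c_1B_j(t+1)-B_j(t)/y_t .
\end{equation}
Eliminating $y_{t+1}$ determines $y_t+1/y_t$. So, for each $t$, the number $y_t$ equals either its value for the solution \eqref{aj} or the inverse of this value. One of the two cases occurs for infinitely many values of $w=c_tc_{t+1}$. By \eqref{Kj}, we then have
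\begin{equation}
 \frac{w+K_{j+1}}{w+K_j}=\Big(\frac{w+K^*_{j+1}}{w+K^*_j}\Big)^{\pm1}
\end{equation}
identically in $w$. The $K^*_j$ are distinct, so the sets $\{K_j,K_{j+1}\}$ and $\{K^*_j,K^*_{j+1}\}$ are equal. Comparing consecutive sets gives $K_j=K_j^*$ for all $j$.

\subsubsection*{The Klein--Gordon equation}

The constraint \eqref{shell} now becomes
\begin{equation}\label{KG}
 a_j(t)\Psi(t+1)+a_j(t-1)\Psi(t-1)=2\cos m\,\Psi(t).
\end{equation}
Let $\lambda\to0$ with $t$ fixed and $\lambda j\to\chi$. Then $a_j(t)\to\cosh\chi$, and we recover the equation of \cite{MW}. If instead we keep $j$, $\tau=\lambda t$ and $\mu=m/\lambda$ fixed, the terms of order $\lambda^2$ give
\begin{equation}
 \frac{d^2\Psi}{d\tau^2}+\Big(\mu^2+\frac{j(j+1)}{\cosh^2\tau}\Big)\Psi=0 .
\end{equation}
This is the wave equation on de Sitter space for the field $\Psi/\cosh\tau$, with mass squared $\hbar^2(1+\mu^2)/L^2$.

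To solve \eqref{KG}, define for $k\ge1$ the bounded operators
\begin{equation}
 (D_k\Psi)(t)=p_k(t)\Psi(t+1)-r_k(t-1)\Psi(t-1),\quad
 p_k(t)^2=\frac{c_{t-k}c_{t-k+1}}{c_tc_{t+1}},\quad r_k(t)^2=\frac{c_{t+k}c_{t+k+1}}{c_tc_{t+1}},
\end{equation}
with positive $p_k$ and $r_k$. As checked in Appendix B, they satisfy
\begin{equation}\label{fact}
 C_kD_k=D_kC_{k-1},\qquad D_k^\dagger D_k=4c_k^2-C_{k-1}^2,\qquad D_kD_k^\dagger=4c_k^2-C_k^2 .
\end{equation}
Since $a_0=1$, the operator $C_0$ has the absolutely continuous spectrum $[-2,2]$, with multiplicity two. Suppose that $\|C_{k-1}\|=2c_{k-1}$. Then $D_k^\dagger D_k$ is invertible and commutes with $C_{k-1}$. By polar decomposition, the restriction of $C_k$ to the range of $D_k$ is unitarily equivalent to $C_{k-1}$.

The complement of this range is the kernel of $D_k^\dagger$, given by $r_k(t)\Psi(t+1)=p_k(t-1)\Psi(t-1)$. There is one solution on each of the two sublattices of spacing $2$. Both decay like $q^{k|t|}$, because $p_k\to q^{\pm k}$ and $r_k\to q^{\mp k}$ for $t\to\pm\infty$. The operator $C_k$ exchanges them, and its square is $4c_k^2$ on their span. By induction, the complete spectrum is
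\begin{equation}
 \operatorname{spec}C_j=[-2,2]\cup\{\pm2\cosh\lambda k:\ k=1,\dots,j\},
\end{equation}
with simple isolated eigenvalues. The band consists of the masses $0\le m\le\pi$. The eigenvalues lie at $m=ik\lambda$ and $m=\pi+ik\lambda$. The first set corresponds to the normalizable modes with $\mu=ik$ of the continuum theory.

\subsubsection*{The physical Hilbert space}

For $0<m<\pi$, the solutions of \eqref{KG} are spanned by $\Psi_j=D_j\cdots D_1e^{-imt}$ and its complex conjugate. Explicitly (Appendix B),
\begin{equation}\label{modes}
 \Psi_j(t)=\Big(c_t\prod_{i=-j}^jc_{t+i}\Big)^{1/2}\,
 \sum_{r=0}^j(-1)^r\begin{bmatrix}j\\r\end{bmatrix}
 \frac{e^{-im(t+j-2r)}}{\prod_{i=-r}^{j-r}c_{t+i}},\qquad
 \begin{bmatrix}j\\r\end{bmatrix}=\prod_{i=1}^r\frac{s_{j+1-i}}{s_i}.
\end{equation}
From the limits of $p_k$ and $r_k$, we read off that $D_k$ multiplies $e^{-imt}$ by $-2\sinh(\lambda k+im)$ in the far future and by $2\sinh(\lambda k-im)$ in the far past. No term $e^{+imt}$ appears. A particle coming from past infinity thus arrives at future infinity as a particle, with the phase
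\begin{equation}
 \mathcal T_j=\prod_{k=1}^j\frac{\sin(m-ik\lambda)}{\sin(m+ik\lambda)} .
\end{equation}
Three dimensional de Sitter space is known to be transparent in this sense for test fields \cite{BoMS,LMW}. We see that this remains exactly true for a gravitating particle, up to the largest mass.

The form $\mathcal W(\Psi)=a_j(t)\operatorname{Im}\big(\Psi(t)\overline{\Psi(t+1)}\big)$ is independent of $t$ on solutions. Evaluating it at infinity gives
\begin{equation}\label{Wr}
 \mathcal W(\Psi_j)=\sin m\prod_{k=1}^j4(s_k^2+\sin^2m)>0 .
\end{equation}
The physical Hilbert space consists of two copies of $\bigoplus_jV_j$. One holds the particles $\Psi_j$, with norm $\mathcal W$, and the other the antiparticles $\overline{\Psi}_j$, with norm $-\mathcal W$.

\section{Particle creation}

The Gibbons--Hawking effect compares the particles at future infinity with the state that is empty at short distances. In our model, all but finitely many modes have $\lambda j\gg1$. Their momenta lie far above the Planck scale when the universe is smallest. It is therefore not evident that a thermal spectrum comes out.

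\subsubsection*{The short distance vacuum}

For $j\to\infty$ at fixed $t$, the coefficient $a_j(t)$ grows like $(s_js_{j+1}/c_tc_{t+1})^{1/2}$. The mass drops out of \eqref{KG}, and what remains is
\begin{equation}
 \frac{\Phi(t+1)}{\sqrt{c_{t+1}}}+\frac{\Phi(t-1)}{\sqrt{c_{t-1}}}=0 .
\end{equation}
In the variable $\Phi/\sqrt{c_t}$, this is invariant under time steps, so positive frequency has a definite meaning. The two stationary solutions have the energies $\rho=\pm\pi/2$, which are the limiting energies of a fast particle in \cite{MW}. As in other models with modified dispersion \cite{Unruh}, we define the vacuum by the positive one. We call a family $\Phi_j$ of solutions of \eqref{KG} empty at short distances if
\begin{equation}\label{UV}
 \lim_{j\to\infty}\Phi_j(t)=\sqrt{c_t}\;e^{-i\pi t/2}\qquad\hbox{for every }t .
\end{equation}
Such families exist: it suffices to prescribe these values at two consecutive times. The Bogoliubov coefficients are defined by $\Phi_j=\alpha_j\Psi_j+\beta_j\overline\Psi_j$.

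\subsubsection*{The Bogoliubov coefficients}

We need the modes \eqref{modes} for large $j$. In Appendix B we show that the sum becomes Gaussian, and that for fixed $t$
\begin{equation}\label{asym}
 \Psi_j(t)=\mathcal N\,e^{\lambda j^2/2}\sqrt{c_t}\,
 \Big(i^{-j}\,\Theta_-\,e^{-i\pi t/2}+i^{j}\,\Theta_+\,e^{i\pi t/2}+o(1)\Big).
\end{equation}
Here $\mathcal N>0$ is independent of $j$ and $t$, and
\begin{equation}
 \Theta_\pm=\sum_{y\in\nu+\Z}e^{-\lambda y^2/2}\,e^{-i(m\pm\pi/2)y}.
\end{equation}
Insert \eqref{asym} into $\mathcal W$. Both \eqref{Wr} and $a_j(t)e^{\lambda j^2}$ are asymptotic to positive multiples of $e^{\lambda j(j+1)}$. It follows that $|\Theta_-|^2-|\Theta_+|^2>0$, and in particular $\Theta_-\ne0$.

Now solve for $\alpha_j$ and $\beta_j$ at two consecutive times. By Cramer's rule, $\beta_j/\alpha_j=-\det(\Phi_j,\Psi_j)/\det(\Phi_j,\overline\Psi_j)$. By \eqref{UV}, only the terms $e^{i\pi t/2}$ of $\Psi_j$ and $\overline\Psi_j$ contribute to the determinants in the limit. Hence, for every family that is empty at short distances,
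\begin{equation}\label{ratio}
 \mathcal R=\lim_{j\to\infty}\Big|\frac{\beta_j}{\alpha_j}\Big|=\Big|\frac{\Theta_+}{\Theta_-}\Big|<1 .
\end{equation}
This holds for all $\lambda>0$, all $\nu$ and all $0<m<\pi$. The mean number of created particles per mode tends to $\mathcal R^2/(1-\mathcal R^2)$.

\subsubsection*{The thermal factor}

Poisson summation gives
\begin{equation}
 \Theta_\pm=\sqrt{\frac{2\pi}\lambda}\,\sum_{r\in\Z}e^{2\pi i\nu r}\exp\Big(-\frac{(m\pm\pi/2+2\pi r)^2}{2\lambda}\Big).
\end{equation}
Set $k=2r$ in $\Theta_-$ and $k=2r+1$ in $\Theta_+$, and divide both by $\exp(-(m-\pi/2)^2/2\lambda)$. With $\mu=m/\lambda$ and $\SdS=2\pi^2/\lambda$, the result is
\begin{equation}\label{main}
 \mathcal R=\frac{\big|\sum_{k\ \rm odd}W_k\big|}{\big|\sum_{k\ \rm even}W_k\big|},\qquad
 W_k=\exp\Big(i\pi\nu k-\pi\mu k-\tfrac14k(k-1)\SdS\Big).
\end{equation}
For fixed $\mu$ and small Newton's constant, the terms $k=-1,0,1,2$ give
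\begin{equation}
 \mathcal R^2=e^{-2\pi\mu}\Big(1+4\cos(2\pi\nu)\sinh(2\pi\mu)\,e^{-\SdS/2}+O(e^{-\SdS})\Big).
\end{equation}
The leading term is the Boltzmann factor at the temperature $\hbar/2\pi L$, as for a test field \cite{GH,BoMS}. With the mass defined by \eqref{shell}, there is no correction at any finite order in $G\hbar/L$. The position of the time lattice enters only through the exponentially small terms.

We can also keep the deficit angle fixed while $\SdS$ becomes large. Then
\begin{equation}
 \mathcal R\approx\Big|\,e^{-\SdS\,m/2\pi}+e^{-2\pi i\nu}\,e^{-\SdS\,(\pi-m)/2\pi}\Big|,
\end{equation}
with relative errors $O(e^{-\SdS/2})$ in each of the two terms. For $m<\pi/2$ the first term dominates, and $\mathcal R^2\approx e^{-\SdS m/\pi}$. A deficit angle $2m$ shortens the horizon by the fraction $m/\pi$, so the exponent is the loss of entropy. This is the rate suggested by tunnelling arguments \cite{Parikh}.

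The second term has the same form with $\pi-m$ in place of $m$. It fits the observation in \cite{MW} that an antiparticle has the deficit angle $2(\pi-m)$. It dominates for $m>\pi/2$, so the creation rate rises again for heavy particles. At $m=\pi/2$ the two terms interfere. For $\nu=0$ they give $\mathcal R^2\approx4e^{-\SdS/2}$. For $\nu=1/2$, the terms $y$ and $-y$ in $\Theta_+$ cancel, and $\mathcal R$ vanishes exactly.

\appendix
\section{The symplectic form}

The two-forms \eqref{words} obey three rules, each of which follows by expanding the definition.
\begin{itemize}
\item[(i)] We have $(w|x)+(wx|y)=(w|xy)+(x|y)$. So a block of letters in a bracket can be replaced by its product, if the bracket of the block is added.
\item[(ii)] We have $(y^{-1}|x^{-1})=-(x|y)$. Also, $(x|y)=0$ if $y=x^{-1}$, or if both letters lie in the same one of the groups $\gH$, $\gK$, $\gB$, $\SL(2,\mathbb R)$.
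\item[(iii)] If $x=e^{\alpha Y}$ with $Y$ constant, then $[x,y,x^{\mp1}]=\frac12\delta\alpha\wedge\la Y,\delta y\,y^{-1}\pm y^{-1}\delta y\ra$.
\end{itemize}

\subsubsection*{The polygon formula}

For $A=f^{-1}df$ we have $\delta A=f^{-1}(d\xi)f$, where $\xi=\delta f\,f^{-1}$. By Stokes' theorem, \eqref{AB} equals $\frac L2\oint\la\xi\wedge d\xi\ra$, taken around the cut annulus. On an edge, write $f=f_0\,y(s)$, where $y(0)=1$ and $y(1)=y$ is the transport. With $\eta=\delta y(s)\,y(s)^{-1}$, the edge contributes
\begin{equation}
 2\,(f_0|y)+\int\la\eta\wedge d\eta\ra .
\end{equation}
The last integral vanishes on the three boundary pieces, because the pairing vanishes on their Lie algebras. It cancels between the two sides of the cut. To see this, apply the formula to a path that starts with $f_0=1$, runs along the cut and returns: the total is zero, and so is $(y|y^{-1})$. Thus $\Omega=L[k^{-1},b^{-1},g,u,g^{-1}]$. Rules (i) and (ii) turn this into \eqref{Omega}.

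\subsubsection*{The canonical form}

Write $U=U(\rho)$, $\Delta=e^{J\sigma_3}$ and $k''=O_2U\kappa^{-1}$, so that $h=\kappa'\Delta k''$. From \eqref{dec} we find
\begin{equation}\label{bk}
 b=U(-\phi)\,b_1U(\phi),\qquad k=U(-\phi)\,O'U(-\psi)\,k''.
\end{equation}
Rules (i) and (ii) give
\begin{equation}
 [g,u,g^{-1}]=[T,u,T^{-1}]+[\kappa,Uh_1U,\kappa^{-1}]=[T,u,T^{-1}]-[U,h_1,U]+[\kappa',\Delta,k''].
\end{equation}
The upper left entries of $\delta u\,u^{-1}$ and $u^{-1}\delta u$ are both $i\cosh^2\!\chi\,\delta\rho$. Those of $\delta h_1h_1^{-1}$ and $h_1^{-1}\delta h_1$ are $\mp\sinh^2\!\chi\,\delta\tau$. By rule (iii),
\begin{equation}
 [T,u,T^{-1}]=\cosh^2\!\chi\;\delta\tau\wedge\delta\rho,\qquad
 [U,h_1,U]=\sinh^2\!\chi\;\delta\tau\wedge\delta\rho .
\end{equation}
Their difference is $\delta\tau\wedge\delta\rho$. In the remaining term, split $\kappa'$ into its three factors and exchange the commuting letters $U(-\psi)$ and $\Delta$. This produces $2(U(-\psi)|\Delta)=\delta J\wedge\delta\psi$. Then replace $O,\Delta$ by $b_1,O'$, which changes nothing by rule (ii), and regroup according to \eqref{bk}:
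\begin{equation}
 [\kappa',\Delta,k'']=\delta J\wedge\delta\psi+[U(-\phi),b_1,U(\phi)]+[b,k].
\end{equation}
The middle term is $\delta N\wedge\delta\phi$ by rule (iii). This proves \eqref{Darboux}.

\subsubsection*{The position brackets and the flat case}

Where $z>0$, we can choose $g\in\gB$, with $z=g_{11}^2$. Put $b'=g^{-1}b$, so that $ug^{-1}=b'k$. Merging the letters $b^{-1}$ and $g$ gives
\begin{equation}\label{four}
 \Omega=L\,\big((u|g^{-1})-(b'|k)\big).
\end{equation}
Consider the flow $u\mapsto ue^{s\gamma_0}$, $g\mapsto e^{-s\gamma_0}ge^{s\gamma_0}$. It fixes $b'$ and sends $k$ to $ke^{s\gamma_0}$. Its generator $V$ satisfies
\begin{align}
 2\,\iota_V(u|g^{-1})&=-\la\gamma_0,g^{-1}\delta g\ra-\la\gamma_0,\Ad_g(u^{-1}\delta u)\ra,\nonumber\\
 2\,\iota_V(b'|k)&=-\la\Ad_k\gamma_0,b'^{-1}\delta b'\ra=\la\gamma_0,\delta g\,g^{-1}\ra-\la\gamma_0,\Ad_g(u^{-1}\delta u)\ra .
\end{align}
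The last step follows by differentiating $ug^{-1}=b'k$. Both $\la\gamma_0,g^{-1}\delta g\ra$ and $\la\gamma_0,\delta g\,g^{-1}\ra$ equal $\delta\ln z$, so $\iota_V\Omega=-L\,\delta\ln z$. The flow multiplies $v$ by $e^{2is}$, and hence $\{z,v\}=2izv/L$. By analyticity, this holds on all of $\mathcal P$.

Formula \eqref{four} also applies to the Poincar\'e group. There, $L\la\,,\ra$ is replaced by the pairing $-\frac12\Tr$ between Lorentz generators and translations. Let $g$ be the translation by $x$. Then $k=u$, and $b'$ is the translation by $-\Ad_ux$. Inserting this gives $\Omega=-\frac12\,\delta\Tr(u^{-1}\delta u\,x)$, which is the form found in \cite{MW}.

\section{Harmonic analysis}

\subsubsection*{The norms}

Formula \eqref{norm} is a case of the $q$-beta integral \cite{AA}, and has a short direct proof. By \eqref{alg},
\begin{equation}
 v^{*j}v^j=P_j(z)=\prod_{r=0}^{j-1}(e^\tau-q^{-2r-1}z)(e^{-\tau}+q^{-2r-1}z).
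\end{equation}
We have to compute $I_j=\sum_l\big(z_l^+P_j(z_l^+)-z_l^-P_j(z_l^-)\big)$. The coefficient of $z^i$ in $P_j$ is a polynomial in $\sinh\tau$, of degree at most $2j-i$ and with the parity of $i$. Summing the geometric series, we see that $e^{(2j+1)\tau}I_j$ is a polynomial in $e^{2\tau}$ of degree at most $2j+1$.

Continue it to $e^{2\tau}=-q^{2k}$, with $|k|\le j$. Then $z_l^+=z_{l+k}^-$, so the two sums cancel except for $|k|$ initial terms. On these, $P_j$ vanishes. We have found $2j+1$ zeros, and therefore $I_j\propto\prod_{k=-j}^j\cosh(\tau+k\lambda)$. Dividing by $I_0\propto\cosh\tau$ gives \eqref{norm}.

\subsubsection*{The difference operators}

Let $w_j(t)=c_t\prod_{i=-j}^jc_{t+i}$, and write the wave function at spin $j$ as $\sqrt{w_j}\,f$. Since $w_{j+1}=B_j^2w_j$, the operator $B_j$ becomes the identity. The operators $C_j$ and $D_{j+1}$ become
\begin{equation}
 \mathcal L_jf(t)=\frac{c_{t+j+1}f(t+1)+c_{t-j-1}f(t-1)}{c_t},\qquad
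 \mathcal Df(t)=\frac{f(t+1)-f(t-1)}{c_t}.
\end{equation}
Equation \eqref{raise} now reads $\mathcal L_{j+1}^2+\mathcal L_j^2-2c_1\mathcal L_{j+1}\mathcal L_j=-4s_1^2$. On the left, the coefficient of $f(t+2)$ contains the factor $c_{t+j+3}+c_{t+j+1}-2c_1c_{t+j+2}=0$. The paths $t\to t+1\to t$ contribute
\begin{equation}
 \frac{c_{t+j+2}(c_{t-j-1}-c_1c_{t-j})+c_{t-j}(c_{t+j+1}-c_1c_{t+j+2})}{c_tc_{t+1}}
 =-\frac{s_1s_{2t+2}}{c_tc_{t+1}}=-\frac{2s_1s_{t+1}}{c_t}.
\end{equation}
The terms involving $t-1$ follow by the reflection $t\mapsto-t$. So the coefficient of $f(t-2)$ vanishes, and that of $f(t)$ is $-2s_1(s_{t+1}-s_{t-1})/c_t=-4s_1^2$, as required.

In $\mathcal D\mathcal L_j-\mathcal L_{j+1}\mathcal D$, the terms $f(t\pm2)$ cancel at once. The coefficient of $f(t)$ is proportional to
\begin{equation}
 \frac{c_{t-j}+c_{t+j+2}}{c_{t+1}}-\frac{c_{t+j}+c_{t-j-2}}{c_{t-1}}=2c_{j+1}-2c_{j+1}=0 .
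\end{equation}
This is the first relation in \eqref{fact}. The off-diagonal parts of the other two are
\begin{equation}
 r_k(t)p_k(t+1)=a_{k-1}(t)a_{k-1}(t+1),\qquad p_k(t)r_k(t+1)=a_k(t)a_k(t+1),
\end{equation}
which hold by inspection. Their diagonal parts follow by adding
\begin{align}
 r_k(t)^2+a_{k-1}(t)^2&=r_k(t-1)^2+a_k(t-1)^2=2c_kc_{t+k}/c_t,\nonumber\\
 p_k(t-1)^2+a_{k-1}(t-1)^2&=p_k(t)^2+a_k(t)^2=2c_kc_{t-k}/c_t .
\end{align}

Finally, $\Psi_j=\sqrt{w_j}\,\mathcal D^j(e^{-imt}/c_t)$. The expansion \eqref{modes} is a form of Cooper's formula for powers of the Askey--Wilson operator \cite{Cooper}. It follows by induction on $j$ from
\begin{equation}
 \begin{bmatrix}j\\r\end{bmatrix}c_{t-r}+\begin{bmatrix}j\\r-1\end{bmatrix}c_{t+j+1-r}=\begin{bmatrix}j+1\\r\end{bmatrix}c_t,
\end{equation}
which is the identity $s_ac_{t-r}+s_rc_{t+a}=s_{a+r}c_t$ with $a=j+1-r$.

\subsubsection*{The modes at large spin}

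Define
\begin{equation}
 Q(y)=e^{\lambda y(y+1)/2}\,\epsilon(y),\qquad \epsilon(y)=\prod_{i\ge1}\big(1+q^{2(y+i)}\big)^{-1}.
\end{equation}
The function $\epsilon$ is positive and increases to $1$. We have $Q(y)/Q(y-1)=2c_y$. Hence $\Gamma=Q(y)Q(-y-1)$ is constant on $\nu+\Z$, and
\begin{equation}
 \prod_{i=-b}^a2c_{t+i}=Q(t+a)\,Q(b-t)/\Gamma .
\end{equation}
With $(q^2)_r=\prod_{i=1}^r(1-q^{2i})$, the binomial in \eqref{modes} is $e^{\lambda r(j-r)}(q^2)_j/\big((q^2)_r(q^2)_{j-r}\big)$. Put $x=j-2r$ and collect the exponentials. The modulus of the $r$-th term of \eqref{modes}, including the prefactor, is then exactly
\begin{equation}
 \sqrt{2\Gamma c_t}\;e^{\lambda j^2/2}\,e^{-\lambda(t+x)^2/2}\;
 \frac{\sqrt{\epsilon(j+t)\,\epsilon(j-t)}}{\epsilon(t+j-r)\,\epsilon(r-t)}\;
 \frac{(q^2)_j}{(q^2)_r(q^2)_{j-r}} .
\end{equation}
For fixed $t$, the product of the two fractions is bounded uniformly in $j$ and $r$. For fixed $x$, it tends to $1/(q^2)_\infty$ as $j\to\infty$. By dominated convergence, for even and odd $j$ separately,
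\begin{equation}
 \Psi_j(t)=\frac{\sqrt{2\Gamma c_t}}{(q^2)_\infty}\,e^{\lambda j^2/2}
 \Big(\sum_{x\in j+2\Z}i^{\,j-x}\,e^{-\lambda(t+x)^2/2-im(t+x)}+o(1)\Big).
\end{equation}
The sum can be extended to all integers $x$, if $i^{\,j-x}$ is replaced by $\frac12(i^{\,j-x}+i^{\,x-j})$. Substituting $y=t+x$ gives \eqref{asym}.

\begin{thebibliography}{99}
\bibitem{Hooft} G.~'t~Hooft, Class. Quantum Grav. 13 (1996) 1023.
\bibitem{MW} H.-J.~Matschull and M.~Welling, Class. Quantum Grav. 15 (1998) 2981, gr-qc/9708054.
\bibitem{LM} J.~Louko and H.-J.~Matschull, Class. Quantum Grav. 18 (2001) 2731.
\bibitem{BMS} F.~A.~Bais, N.~M.~Muller and B.~J.~Schroers, Nucl. Phys. B 640 (2002) 3.
\bibitem{BNR} E.~Buffenoir, K.~Noui and Ph.~Roche, Class. Quantum Grav. 19 (2002) 4953.
\bibitem{MS} S.~Majid and B.~J.~Schroers, J. Phys. A 42 (2009) 425402.
\bibitem{BHM} A.~Ballesteros, F.~J.~Herranz and C.~Meusburger, arXiv:1303.3080 and arXiv:1402.2884.
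\bibitem{Verlinde} H.~Verlinde, Double-scaled SYK, chords and de Sitter gravity, arXiv:2402.00635.
\bibitem{BTV} A.~Blommaert, D.~Tietto and H.~Verlinde, An observer's quantization of 3d de Sitter, arXiv:2606.26241.
\bibitem{CW} B.~L.~Cerchiai and J.~Wess, $q$-Deformed Minkowski space based on a $q$-Lorentz algebra, math/9801104.
\bibitem{OR} M.~A.~Olshanetsky and V.-B.~K.~Rogov, dS-AdS structures in the non-commutative Minkowski spaces, hep-th/0409041.
\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, Phys. Rev. D 15 (1977) 2738.
\bibitem{Severa} P.~\v Severa, Moduli spaces of flat connections and Morita equivalence of quantum tori, arXiv:1106.1366.
\bibitem{FR} V.~V.~Fock and A.~A.~Rosly, Amer. Math. Soc. Transl. 191 (1999) 67.
\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, Lie group valued moment maps, dg-ga/9707021.
\bibitem{Podles} P.~Podle\'s, Lett. Math. Phys. 14 (1987) 193.
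\bibitem{EK} P.~Etingof and A.~Kirillov Jr., Math. Res. Lett. 1 (1994) 279.
\bibitem{SZ} V.~Spiridonov and A.~Zhedanov, Ann. Phys. 237 (1995) 126.
\bibitem{Ruijsenaars} S.~N.~M.~Ruijsenaars, Reflectionless analytic difference operators II, nlin/0104073.
\bibitem{Witten} E.~Witten, Nucl. Phys. B 311 (1988) 46.
\bibitem{NM} M.~Noumi and K.~Mimachi, Commun. Math. Phys. 128 (1990) 521.
\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.
\bibitem{Zhedanov} A.~S.~Zhedanov, Theor. Math. Phys. 89 (1991) 1146.
\bibitem{BoMS} R.~Bousso, A.~Maloney and A.~Strominger, Phys. Rev. D 65 (2002) 104039.
\bibitem{LMW} P.~Lagogiannis, A.~Maloney and Y.~Wang, Odd-dimensional de Sitter space is transparent, arXiv:1106.2846.
\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. D 51 (1995) 2827.
\bibitem{Parikh} M.~K.~Parikh, Phys. Lett. B 546 (2002) 189.
\bibitem{AA} G.~E.~Andrews and R.~Askey, Proc. Amer. Math. Soc. 81 (1981) 97.
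\bibitem{Cooper} S.~Cooper, South East Asian J. Math. Math. Sci. 1 (2002) 71.
\end{thebibliography}

\end{document}
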